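\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\less}{\lesssim}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Pointwise Proof of Weighted Bounds for Multilinear Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 42B25; Secondary 60G42}

\keywords{Square Function, Littlewood-Paley, Multilinear, Muckenhoupt Weights, Carleson Condition}

\begin{abstract}
We give a short proof of the theorem of Chaffee, Hart and Oliveira on weighted Lebesgue space bounds for multilinear square functions. The square function is dominated pointwise by maximal functions and a one-function operator built from martingale differences, and that operator is estimated by a telescoping sum. The only weighted inequality quoted is Muckenhoupt's theorem for the maximal function, and all indices, including those smaller than one, are treated at once. We also show that the two-cube testing condition by itself is equivalent to the strong Carleson condition.
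\end{abstract}

\maketitle

\section{Introduction}

For an integrable function $\psi$ on $\R^n$ with mean zero and its dilates $\psi_t(x)=t^{-n}\psi(x/t)$, the classical Littlewood-Paley-Stein square function is
\begin{align*}
g_\psi(f)=\left(\int_0^\infty|\psi_t*f|^2\frac{dt}{t}\right)^{1/2}.
\end{align*}
If $\psi$ has some smoothness and decay, then $g_\psi$ is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$; see Kurtz \cite{K}, and Wilson \cite{W1,W2} for the intrinsic square function, which controls a whole class of $\psi$ at once. For operators that are not convolutions, the $L^2$ theory allows weaker forms of cancellation, as in Christ-Journ\'e \cite{CJ} and Semmes \cite{Se}. Unweighted multilinear results were obtained by Maldonado-Naibo \cite{MN}, Hart \cite{H} and Grafakos-Oliveira \cite{GO}, among others.

The multilinear operators in question are
\begin{align*}
\Theta_t(f_1,\dots,f_m)(x)&=\int_{\R^{mn}}\theta_t(x,y_1,\dots,y_m)\prod_{i=1}^mf_i(y_i)\,d\vec y,\\
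S(f_1,\dots,f_m)(x)&=\left(\int_0^\infty|\Theta_t(f_1,\dots,f_m)(x)|^2\frac{dt}{t}\right)^{1/2}.
\end{align*}
Put $\Phi_t^N(x)=t^{-n}(1+|x|/t)^{-N}$. The complex valued kernel is jointly measurable and, for some $N>n$ and $0<\gamma\leq1$, obeys
\begin{align}
&|\theta_t(x,y_1,\dots,y_m)|\less\prod_{i=1}^m\Phi_t^N(x-y_i),\label{size}\\
&|\theta_t(x,y_1,\dots,y_i,\dots,y_m)-\theta_t(x,y_1,\dots,y_i',\dots,y_m)|\less t^{-mn}\left(\frac{|y_i-y_i'|}{t}\right)^\gamma\label{reg}
\end{align}
for all values of the variables and $i=1,\dots,m$. No smoothness in $x$ is assumed. The estimate of interest is
\begin{align}
\|S(f_1,\dots,f_m)\|_{L^p(w^p)}\less\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i^{p_i})},\qquad\frac1p=\sum_{i=1}^m\frac1{p_i},\quad w=\prod_{i=1}^mw_i.\label{bound}
\end{align}
The purpose of this work is to give a simple proof of the following theorem. Apart from condition {\it (iii)}, it is the main result of Chaffee-Hart-Oliveira \cite[Theorem 1.1]{CHO}. The cancellation conditions are recalled in Section 3.

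\begin{theorem}\label{t:main}
For a kernel $\theta_t$ obeying \eqref{size} and \eqref{reg}, these three conditions on $\Theta_t$ are equivalent:
\begin{itemize}
\item[\it i.] the strong Carleson condition,
\item[\it ii.] the Carleson condition together with the two-cube testing condition,
\item[\it iii.] the two-cube testing condition.
\end{itemize}
When they hold, \eqref{bound} is valid for all $1<p_1,\dots,p_m<\infty$, all weights with $w_i^{p_i}\in A_{p_i}$, and all $f_i\in L^{p_i}(w_i^{p_i})$.
\end{theorem}

The proof in \cite{CHO} first treats the case $\Theta_t(1,\dots,1)=0$, using a multilinear reproducing formula, the weighted Littlewood-Paley inequality \cite{K} and the weighted vector-valued maximal inequality \cite{AJ}. It continues with a weighted Carleson embedding for $p=2$, a density argument, and multilinear extrapolation \cite{GM}. The equivalence of {\it (i)} and {\it (ii)} is deduced there from an $L^2$ bound for $S$. The sparse bounds later proved by Bui-Hormozi \cite{BH} and Brocchi \cite{B} concern kernels that are also regular in $x$.

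We use none of these results. The equivalence follows from the size condition and Lebesgue's differentiation theorem. The bound follows from H\"older's inequality and the pointwise estimate
\begin{align}
S(f_1,\dots,f_m)\less B\prod_{i=1}^mMf_i+\sum_{i=1}^mGf_i\prod_{l\neq i}Mf_l.\label{pointwise}
\end{align}
Here $M$ is the Hardy-Littlewood maximal operator, $B=S(1,\dots,1)$, and $G$ is a square function made of dyadic martingale differences. The strong Carleson condition says exactly that $B\in L^\infty$. For $G$ we prove directly that $\int Gf\cdot h\less\int M^2f\cdot M^2h$, where $M^2=M\circ M$. So the weights enter only through Muckenhoupt's theorem for $M$. We make no attempt to find the best dependence on the weights.

Several of the ideas are borrowed. Subtracting $\Theta_t(1,\dots,1)$ times a product of averages is the device of Coifman-Meyer \cite{CM}. It is also used in \cite{CHO}, as are the geometric mean in Section 4 and the elementary kernel bounds in Section 3. Random dyadic grids come from Nazarov-Treil-Volberg \cite{NTV}; Martikainen-Mourgoglou \cite{MM} applied them to $L^2$ bounds for square functions. Lemma \ref{l:davis} is a dyadic, non-sharp case of the weighted Davis inequality of Wollgast and Zorin-Kranich \cite{WZ}, whose unweighted form goes back to Garsia \cite{Ga}. Our proof of it is an elementary version of their Bellman function argument, and the duality step that follows it is also modeled on \cite{WZ}. Finally, estimating all test functions at once, as in Lemma \ref{l:orth}, is Wilson's point of view \cite{W1}. His weighted theorem could be adapted to replace Section 2, but it contains the main analytic difficulty and we do not quote it. For an approach to it through weak type estimates and sparse domination, see \cite{Z}.

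The characterization for convolution kernels in \cite[Theorem 1.2]{CHO} is a quick consequence, and the restriction $p\geq2$ imposed there in {\it (ii)} can be dropped.

\begin{theorem}\label{t:conv}
Let $\theta_t(x,y_1,\dots,y_m)=t^{-mn}\Psi^t\big(\frac{x-y_1}t,\dots,\frac{x-y_m}t\big)$ obey \eqref{size} and \eqref{reg}. These statements are equivalent:
\begin{itemize}
\item[\it i.] the Carleson condition holds,
\item[\it ii.] \eqref{bound} holds with $w_1=\dots=w_m=1$ for one choice of $1<p_1,\dots,p_m<\infty$,
\item[\it iii.] \eqref{bound} holds for all the indices and weights in Theorem \ref{t:main},
\item[\it iv.] the strong Carleson condition holds.
\end{itemize}
If $\Psi^t$ does not depend on $t$, each of them amounts to $\Theta_t(1,\dots,1)=0$.
\end{theorem}

In Section 2 we define $G$, bound it on weighted spaces, and show that it controls pairings with H\"older continuous functions. Section 3 compares the cancellation conditions. In Section 4 we prove \eqref{pointwise} and the two theorems.

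\section{Martingale Estimates on Weighted Spaces}

Cubes have sides parallel to the axes, and $Mf(x)$ is the supremum of the averages of $|f|$ over cubes containing $x$. We use the standard facts that $|f|\leq Mf$ almost everywhere and that $\Phi_t^L*|f|\less Mf$, uniformly in $t$, when $L>n$. For $1<q<\infty$, a weight $v$ belongs to $A_q$ if
\begin{align*}
[v]_{A_q}=\sup_Q\left(\frac1{|Q|}\int_Qv\right)\left(\frac1{|Q|}\int_Qv^{1-q'}\right)^{q-1}<\infty.
\end{align*}
Muckenhoupt's theorem \cite{Mu} states that $M$ is then bounded on $L^q(v)$. Since $v^{1-q'}\in A_{q'}$, it is bounded on $L^{q'}(v^{1-q'})$ as well. Throughout this section
\begin{align*}
v\in A_q,\qquad 0\neq f\in L^q(v),\qquad 0\leq h\in L^{q'}(v^{1-q'}).
\end{align*}
In particular $0<Mf\leq M^2f<\infty$ almost everywhere, and $Mf\cdot Mh$ is integrable.

Let $\omega_j$, $j\in\Z$, be independent and uniformly distributed in $\{0,1\}^n$, and write $\E$ for the expectation in these variables. Let $\D_k$ be the partition of $\R^n$ into the cubes
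\begin{align*}
2^{-k}\big(z+[0,1)^n\big)+\sum_{j>k}2^{-j}\omega_j,\qquad z\in\Z^n.
\end{align*}
Then $\D_{k+1}$ refines $\D_k$. The shift is uniformly distributed in $[0,2^{-k}]^n$, so
\begin{align}
\mathbb P(x\text{ and }y\text{ lie in different cubes of }\D_k)\leq n2^k|x-y|.\label{separate}
\end{align}
Let $E_kf(x)$ be the average of $f$ over the cube of $\D_k$ containing $x$, and let $\Delta_k=E_{k+1}-E_k$. Note that $|E_kf|\leq Mf$.

\begin{lemma}\label{l:davis}
For every choice of the $\omega_j$,
\begin{align*}
\int_{\R^n}\sum_{k\in\Z}\frac{|\Delta_kf|^2}{Mf}\,h\leq2^n(1+2^n)\int_{\R^n}Mf\cdot Mh.
\end{align*}
\end{lemma}

\begin{proof}
Set
\begin{align*}
u_k=E_kf,\qquad F_k=\sup_{j\leq k}E_j|f|,\qquad H_k=\sup_{j\leq k}E_jh,\qquad a_k=H_k/F_k.
\end{align*}
These functions are constant on the cubes of $\D_k$, and
\begin{align*}
|u_k|\leq F_k\leq Mf,\qquad F_k\leq F_{k+1}\leq2^nF_k,\qquad H_k\leq H_{k+1}\leq Mh.
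\end{align*}
The set $\{F_k=0\}$ does not depend on $k$ and every $u_k$ vanishes on it, so we omit it from all integrals. Since $|\Delta_kf|^2/F_k$ is constant on the cubes of $\D_{k+1}$ and $E_{k+1}h\leq2^nH_k$,
\begin{align*}
\int\frac{|\Delta_kf|^2}{Mf}\,h\leq\int\frac{|\Delta_kf|^2}{F_k}\,E_{k+1}h\leq2^n\int a_k|\Delta_kf|^2=2^n\int a_k\big(|u_{k+1}|^2-|u_k|^2\big).
\end{align*}
The equality is the orthogonality of $\Delta_kf$ to constants on each cube of $\D_k$. The integrals converge because the integrands are $O(Mf\cdot Mh)$. Next,
\begin{align*}
(a_k-a_{k+1})|u_{k+1}|^2\leq H_k\left(\frac1{F_k}-\frac1{F_{k+1}}\right)F_{k+1}^2\leq2^nMh\,(F_{k+1}-F_k),
\end{align*}
and therefore
\begin{align*}
a_k\big(|u_{k+1}|^2-|u_k|^2\big)\leq\big(a_{k+1}|u_{k+1}|^2-a_k|u_k|^2\big)+2^nMh\,(F_{k+1}-F_k).
\end{align*}
The right side telescopes. Its sum over $-J\leq k<J$ is at most $(1+2^n)Mf\cdot Mh$. Integrate and let $J\to\infty$.
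\end{proof}

Fix $0<\delta\leq\gamma/2$ so small that $L=N(1-\delta/\gamma)$ exceeds $n$. Observe that $\delta\leq1/2$ and $L\leq N-\delta$.

\begin{definition}
Let $\rho(s)=\min(s,1/s)^\delta$, $K_tg=g+\Phi_t^L*g$, and $d_kf=(\E|\Delta_kf|^2)^{1/2}$. Define
\begin{align*}
G_tf=\sum_{k\in\Z}\rho(2^kt)\,K_t(d_kf),\qquad Gf=\left(\int_0^\infty(G_tf)^2\frac{dt}t\right)^{1/2}.
\end{align*}
\end{definition}

\begin{proposition}\label{p:G}
We have $\|Gf\|_{L^q(v)}\less\|f\|_{L^q(v)}$.
\end{proposition}

\begin{proof}
The operator $K_t$ is convolution with a positive even measure, and $K_tg\less Mg$ almost everywhere for $g\geq0$. Also $\sum_k\rho(2^kt)\less1$ and $\int_0^\infty\rho(2^kt)\frac{dt}t=2/\delta$. By the Cauchy-Schwarz inequality,
\begin{align*}
(G_tf)^2&\leq\sum_k\rho(2^kt)K_t(Mf)\cdot\sum_k\rho(2^kt)K_t\left(\frac{(d_kf)^2}{Mf}\right)\\
&\less M^2f\sum_k\rho(2^kt)K_t\left(\frac{(d_kf)^2}{Mf}\right).
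\end{align*}
Multiply by $h/M^2f$, integrate in $x$, move $K_t$ onto $h$, and integrate against $dt/t$. Then Lemma \ref{l:davis}, with $Mh$ in place of $h$, gives
\begin{align*}
\int\frac{(Gf)^2}{M^2f}\,h\less\E\int\sum_k\frac{|\Delta_kf|^2}{Mf}\,Mh\less\int Mf\cdot M^2h.
\end{align*}
Hence, by Cauchy-Schwarz again,
\begin{align*}
\int Gf\cdot h\leq\left(\int\frac{(Gf)^2}{M^2f}\,h\right)^{1/2}\left(\int M^2f\cdot h\right)^{1/2}\less\int M^2f\cdot M^2h.
\end{align*}
By H\"older's inequality and Muckenhoupt's theorem, the last integral is at most a constant times $\|f\|_{L^q(v)}\|h\|_{L^{q'}(v^{1-q'})}$. Take the supremum over $h$ of norm one.
\end{proof}

For $t>0$ let $j$ be the integer with $2^{-j}\leq t<2^{1-j}$, and put $P_tf=\E[E_jf]$, so that $|P_tf|\leq Mf$. The next lemma is the reason for averaging over grids.

\begin{lemma}\label{l:orth}
Fix $t>0$ and a point $x$ at which $Mf$ and $M^2f$ are finite. Suppose that $\phi:\R^n\to\C$ satisfies
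\begin{align}
|\phi(y)|\leq\Phi_t^N(x-y),\qquad|\phi(y)-\phi(y')|\leq\left(\frac{|y-y'|}t\right)^\delta\Phi_t^L(x-y)\label{test}
\end{align}
whenever $|y-y'|\leq\sqrt n\,t$. Then
\begin{align*}
\left|\int_{\R^n}\phi(y)\big(f(y)-P_tf(x)\big)dy\right|\less G_tf(x).
\end{align*}
\end{lemma}

\begin{proof}
The function $\Phi_t^L(x-\cdot)Mf$ is integrable, which justifies the uses of Fubini's theorem and dominated convergence below. The left side is at most
\begin{align*}
\E\left|\int\phi\,(f-E_jf)\right|+\int|\phi(y)|\;\E|E_jf(y)-E_jf(x)|\,dy=I+II.
\end{align*}

Since $E_kf\to f$ almost everywhere as $k\to\infty$, and $\Delta_kf$ has mean zero on each cube of $\D_k$,
\begin{align*}
\int\phi\,(f-E_jf)=\sum_{k\geq j}\int\phi\,\Delta_kf=\sum_{k\geq j}\int(\phi-E_k\phi)\,\Delta_kf.
\end{align*}
For $k\geq j$, \eqref{test} gives $|\phi-E_k\phi|\less\rho(2^kt)\Phi_t^L(x-\cdot)$. As $\E|\Delta_kf|\leq d_kf$, we get $I\less G_tf(x)$.

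For $II$, fix $y$. By \eqref{separate}, almost surely $x$ and $y$ share a cube of $\D_k$ for some $k<j$, and then
\begin{align*}
E_jf(y)-E_jf(x)=\sum_{k<j}\big(\Delta_kf(y)-\Delta_kf(x)\big).
\end{align*}
The $k$th term vanishes unless $\D_{k+1}$ separates $x$ from $y$. So by Cauchy-Schwarz and \eqref{separate},
\begin{align*}
\E|\Delta_kf(y)-\Delta_kf(x)|&\less\min(1,2^k|x-y|)^{1/2}\big(d_kf(y)+d_kf(x)\big)\\
&\leq(2^k|x-y|)^\delta\big(d_kf(y)+d_kf(x)\big).
\end{align*}
For $k<j$ we have $(2^k|x-y|)^\delta|\phi(y)|\leq\rho(2^kt)\Phi_t^L(x-y)$, because $2^kt<1$ and $L\leq N-\delta$. Integrating in $y$ and summing in $k$ gives $II\less G_tf(x)$.
\end{proof}

\section{The Strong Carleson and Two-Cube Conditions}

Write $b_t=\Theta_t(1,\dots,1)$, so that $B^2=\int_0^\infty|b_t|^2\frac{dt}t$, and abbreviate $\Theta_t[U]=\Theta_t(\chi_U,\dots,\chi_U)$. For a cube $Q$, let $\ell(Q)$ be its side length and $2Q$ its concentric double. The following conditions are those of \cite[Section 3]{CHO}.

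\begin{definition}
The {\it Carleson}, {\it strong Carleson} and {\it two-cube testing} conditions on $\Theta_t$ require, respectively, that the following suprema over cubes be finite:
\begin{align*}
&\sup_Q\frac1{|Q|}\int_Q\int_0^{\ell(Q)}|b_t(x)|^2\frac{dt}t\,dx,\qquad\sup_Q\,\esssup_{x\in Q}\int_0^{\ell(Q)}|b_t(x)|^2\frac{dt}t,\\
&\sup_{R\subset Q}\frac1{|R|}\int_R\int_{\ell(R)}^{\ell(Q)}\big|\Theta_t[(2R)^c](x)-\Theta_t[(2Q)^c](x)\big|^2\frac{dt}t\,dx.
\end{align*}
\end{definition}

The essential supremum is written as a supremum in \cite{CHO}, but it is the $L^\infty$ norm that is estimated there. This is the necessary reading, since the other two conditions ignore null sets of $x$. Letting $Q$ increase to $\R^n$, we see that the second supremum equals $\|B\|_{L^\infty}^2$. It clearly dominates the first.

\begin{proposition}\label{p:twocube}
Under \eqref{size} alone, the two-cube testing condition holds if and only if $B\in L^\infty$.
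\end{proposition}

\begin{proof}
By \eqref{size} and the inequality $0\leq1-\prod_i\chi_U(y_i)\leq\sum_i\chi_{U^c}(y_i)$,
\begin{align}
|\Theta_t[U]|\less\Phi_t^N*\chi_U,\qquad|b_t-\Theta_t[U]|\less\Phi_t^N*\chi_{U^c}.\label{sets}
\end{align}
Thus at each point of $R\subset Q$,
\begin{align*}
\big|b_t-\big(\Theta_t[(2R)^c]-\Theta_t[(2Q)^c]\big)\big|&\less\Phi_t^N*\chi_{2R}+\Phi_t^N*\chi_{(2Q)^c}\\
&\less\left(\frac{\ell(R)}t\right)^n+\left(\frac t{\ell(Q)}\right)^{N-n}.
\end{align*}
The last expression has uniformly bounded norm in $L^2\big((\ell(R),\ell(Q)),\frac{dt}t\big)$. So the two-cube condition is equivalent to the finiteness of
\begin{align*}
C_0=\sup_{R\subset Q}\frac1{|R|}\int_R\int_{\ell(R)}^{\ell(Q)}|b_t(x)|^2\frac{dt}t\,dx.
\end{align*}
Plainly $C_0\leq\|B\|_{L^\infty}^2$. Conversely, let $r\geq2$ be an integer. Every cube $R$ with $\ell(R)\leq1/r$ lies in a cube of side $r$, so the bounded function $\int_{1/r}^r|b_t|^2\frac{dt}t$ has average at most $C_0$ on $R$. By Lebesgue's differentiation theorem it is at most $C_0$ almost everywhere. Letting $r\to\infty$ gives $\|B\|_{L^\infty}^2\leq C_0$.
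\end{proof}

\section{A Pointwise T1 Theorem for Square Functions}

\begin{proposition}\label{p:pointwise}
Let $\theta_t$ obey \eqref{size} and \eqref{reg}, and let $f_i\in L^{p_i}(w_i^{p_i})$ with $1<p_i<\infty$ and $w_i^{p_i}\in A_{p_i}$. Then \eqref{pointwise} holds almost everywhere.
\end{proposition}

\begin{proof}
We may assume that no $f_i$ is zero. Fix $t>0$ and a point $x$ at which all $Mf_i$ and $M^2f_i$ are finite. By \eqref{size}, the integrals below converge absolutely. With the constants $c_i=P_tf_i(x)$, multilinearity gives
\begin{align*}
\Theta_t(f_1,\dots,f_m)(x)=c_1\cdots c_m\,b_t(x)+\sum_{i=1}^m\Theta_t(f_1,\dots,f_{i-1},f_i-c_i,c_{i+1},\dots,c_m)(x).
\end{align*}
The $i$th term of the sum is $\int\phi_i(y)(f_i(y)-c_i)\,dy$, where
\begin{align*}
\phi_i(y_i)=\int_{\R^{(m-1)n}}\theta_t(x,y_1,\dots,y_m)\prod_{l<i}f_l(y_l)\prod_{l>i}c_l\,\prod_{l\neq i}dy_l.
\end{align*}
If $|y_i-y_i'|\leq\sqrt n\,t$, then \eqref{size} bounds the left side of \eqref{reg} by a constant times $\prod_l\Phi_t^N(x-y_l)$. The geometric mean of this bound and \eqref{reg}, with exponents $1-\delta/\gamma$ and $\delta/\gamma$, is
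\begin{align*}
|\theta_t(x,\dots,y_i,\dots)-\theta_t(x,\dots,y_i',\dots)|\less\left(\frac{|y_i-y_i'|}t\right)^\delta\prod_{l=1}^m\Phi_t^L(x-y_l).
\end{align*}
Integrate this estimate and \eqref{size} in the variables $y_l$, $l\neq i$, using $\Phi_t^L*|f_l|\less Mf_l$ and $|c_l|\leq Mf_l(x)$. It follows that $\phi_i$ satisfies \eqref{test} up to a factor $C\prod_{l\neq i}Mf_l(x)$. By Lemma \ref{l:orth},
\begin{align*}
|\Theta_t(f_1,\dots,f_m)(x)|\less|b_t(x)|\prod_{i=1}^mMf_i(x)+\sum_{i=1}^mG_tf_i(x)\prod_{l\neq i}Mf_l(x).
\end{align*}
Taking norms in $L^2\big((0,\infty),\frac{dt}t\big)$ gives \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Conditions {\it (i)} and {\it (iii)} are equivalent by Proposition \ref{p:twocube}. Since {\it (i)} implies the Carleson condition, both are equivalent to {\it (ii)}. When they hold, $B\in L^\infty$. Multiply \eqref{pointwise} by $w=w_1\cdots w_m$ and apply H\"older's inequality $\|g_1\cdots g_m\|_{L^p}\leq\prod_i\|g_i\|_{L^{p_i}}$, which is valid also for $p<1$. This gives
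\begin{align*}
\|S(f_1,\dots,f_m)\|_{L^p(w^p)}&\less\|B\|_{L^\infty}\prod_{i=1}^m\|Mf_i\|_{L^{p_i}(w_i^{p_i})}\\
&\qquad+\sum_{i=1}^m\|Gf_i\|_{L^{p_i}(w_i^{p_i})}\prod_{l\neq i}\|Mf_l\|_{L^{p_l}(w_l^{p_l})}.
\end{align*}
Muckenhoupt's theorem and Proposition \ref{p:G} now yield \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Here $b_t=\int\Psi^t$ does not depend on $x$. So {\it (i)} and {\it (iv)} both say that $\int_0^\infty|b_t|^2\frac{dt}t<\infty$, which means $b_t=0$ if $\Psi^t$ is independent of $t$. Theorem \ref{t:main} gives {\it (iv)} $\Rightarrow$ {\it (iii)}, and {\it (iii)} $\Rightarrow$ {\it (ii)} is trivial. If {\it (ii)} holds, then $\|S(\chi_{2Q},\dots,\chi_{2Q})\|_{L^p}\less|Q|^{1/p}$, so every cube $Q$ contains a point $x$ with $S(\chi_{2Q},\dots,\chi_{2Q})(x)\less1$. By \eqref{sets}, $|b_t-\Theta_t[2Q](x)|\less(t/\ell(Q))^{N-n}$. Hence $\int_0^{\ell(Q)}|b_t|^2\frac{dt}t\less1$ uniformly in $Q$, which is {\it (i)}.
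\end{proof}

\end{document}
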